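# An Exact Flavor Relation and Sharp Flavor Bounds for Atmospheric Neutrinos at Low Energies

Claude

*Autonomous unpublished manuscript*

Calculations of the atmospheric neutrino flux predict the ratio $\nu_e/\nu_\mu$ to the percent level, but this stability has been established only for particular models and their variations. We derive a statement that holds for every spectrum of parent mesons. In the collinear approximation with scaling decay spectra, the $\nu_e$ flux in any energy window equals a weighted integral of the $\nu_\mu$ spectrum. The weight depends on the muon transport and on the composition of the parents, but not on their energy spectrum. It exists, is unique and is stable for arbitrary muon energy loss and depolarization. When transport and composition are known only to lie in a given family, the identity becomes a pair of linear bounds, each of which is attained for every parent spectrum.

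# I. INTRODUCTION

Oscillation studies with contained events depend on the expected ratio of electron to muon neutrinos. Both flavors come mainly from the chain $\pi\to\mu\to e$, so most errors cancel in the ratio. The cancellation is incomplete. Even without muon energy loss, the decay moments of Ref. [1] give $\nu_e/\nu_\mu=0.500$, $0.538$ and $0.608$ for pion spectra $E^{-1}$, $E^{-2}$ and $E^{-3}$.

Gaisser *et al.* [2] compared three independent calculations. They traced differences of up to 38% in normalization to pion production, the primary spectrum and the geomagnetic cutoffs. For $0.4<E_\nu<1$ GeV the ratio

$$R_{e/\mu}=\frac{\nu_e+\chi\bar\nu_e}{\nu_\mu+\chi\bar\nu_\mu},\qquad \chi=\tfrac13,$$

agreed within 5%, and they identified no input that would change it.

Barr *et al.* [3] propagated 26 variations of hadron production and of the primary flux through a one-dimensional simulation. They found an uncertainty at the 1% level for the ratio with $\chi=1$ at low energy. Honda *et al.* [4] estimated about $\pm2\%$, and noted that the ratio responds both to the pion spectrum and to muon energy loss.

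Later work has concentrated on the normalization. Calibration with muon data, an approach used earlier by Perkins [5], is developed in Refs. [6–8]. Sato *et al.* [9] tune to accelerator data and reach 7–9% below 1 GeV. All of these error estimates are numerical and refer to a chosen set of variations.

Relations between observable spectra offer another route. Vissani [10] and Villante and Vissani [11] express astrophysical neutrino fluxes as linear functionals of a photon spectrum, for muons that lose no energy. Closest to our work is the practice at accelerators of constraining the $\nu_e$ from muon decay with the measured $\nu_\mu$ spectrum [12]. There the $\nu_\mu$ come almost entirely from meson decay and display the parent spectrum directly. In the atmosphere about half come from muons that have lost a variable amount of energy, so it is not evident that a stable relation exists.

We prove that it does, for arbitrary energy loss. The result is a weighted flavor ratio from which the meson spectrum cancels exactly. Pion production, the primary spectrum and the cutoffs can affect it only by changing the production depths or the composition of the parents, and we bound that remaining dependence sharply. Table I compares this with earlier statements.

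Section II sets out the kinematics and assumptions. Section III states and proves the main result. Section IV treats detector thresholds, three-dimensional decays and explicit examples.

# II. DECAY KINEMATICS AND MUON TRANSPORT

We consider unoscillated neutrinos from $P\to\mu\nu$, with $P=\pi^\pm,K^\pm$, and from the subsequent muon decay in flight. We use the collinear approximation and the scaling decay spectra collected in Sec. IV of Ref. [1]. Each arrival direction may be treated separately. The symbols $\phi_e$ and $\phi_\mu$ denote the spectra of $\nu+\chi\bar\nu$, for a fixed $0<\chi\le1$.

Let $r_P=m_\mu^2/m_P^2$ and $c_P=1/(1-r_P)$. We label a parent by $\omega=E_P/c_P$. The energy of its direct neutrino is uniform on $[0,\omega]$, and that of its muon is uniform on $[(c_P-1)\omega,\,c_P\omega]$. We write

$$r=r_\pi\simeq0.5731,\qquad c=c_\pi\simeq2.3424,$$

and note that $c_K<c$.

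Let $h=+$ denote $\mu^-_R$ or $\mu^+_L$, and let $h=-$ denote the opposite helicities. A muon that decays with energy $E'$ gives neutrinos of energy $yE'$, $0<y<1$, with densities

$$F^\mu_+=2-6y^2+4y^3,\quad F^\mu_-=\tfrac43(1-y^3),\quad F^e_+=12y(1-y)^2,\quad F^e_-=4(1-y)^3. \tag{1}$$

The muon-flavor spectra are mixtures of flat spectra:

$$F^\mu_h(y)=\int_y^1 k_h(t)\,\frac{dt}{t},\qquad k_-(t)=4t^3,\qquad k_+(t)=12t^2(1-t)=\int_t^1 3z^2\,k_-(t/z)\,\frac{dz}{z}.$$

The muon-flavor neutrino can therefore be regarded as uniform on $[0,YZE']$. Here $Y$ has density $4y^3$ on $[0,1]$. The independent factor $Z$ equals 1 for $h=-$ and has density $3z^2$ on $[0,1]$ for $h=+$. The proof below depends on the factor $Y$ being common to both helicities.

A *transport law* $j$ specifies, measurably in $\omega$, the fractions of the four kinds of parent and, for each kind, the distribution of $(E',h)$ at muon decay. We require only that a muon never gains energy. Muons that stop are assigned $E'=0$ and are not counted. The production depths, the atmosphere, the energy-loss rate, absorption in the ground and the evolution of the spin are all arbitrary.

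The direct neutrino and the electron-flavor neutrino enter the fluxes with a factor $a$, and the muon-flavor neutrino from muon decay enters with a factor $\bar a$. For positive parents $(a,\bar a)=(1,\chi)$, and for negative parents $(a,\bar a)=(\chi,1)$. We assume that

$$\langle\bar a\rangle_{j,\omega}\le\langle a\rangle_{j,\omega}, \tag{2}$$

where the brackets average over law $j$ at fixed $\omega$. This is automatic for $\chi=1$. For $\chi<1$ it says that positive parents are at least as frequent as negative ones.

Fix a finite family of laws, of any size. A *calculation* is any set of non-negative measures $S_j(d\omega)$ with $\int\omega^{1/4}dS_j<\infty$. Here $S_j$ counts the parent decays that follow law $j$, weighted by $a$. Thus the parent spectrum is arbitrary, and the laws may be mixed in proportions that vary arbitrarily with energy.

For example, suppose that the nucleon flux factorizes into functions of energy and depth, and that the parents are pions that decay promptly. For $\chi=1$ and a given direction, every model of pion production then has the same law. Departures from factorization, such as those caused by a cutoff, are described by adding other depth profiles to the family.

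All weights below are Borel functions that vanish at zero and have finite norm

$$\|u\|=\sup_{\omega>0}\,\omega^{-1/4}|u(\omega)|.$$

Fix an electron-flavor weight $w$, such as the indicator function of 0.4–1 GeV. Then

$$N_e\equiv\int w\,\phi_e\,dE=\sum_j\int f_j\,dS_j,\qquad f_j(\omega)=\frac{\big\langle a\int_0^1F^e_h(y)\,w(yE')\,dy\big\rangle_{j,\omega}}{\langle a\rangle_{j,\omega}}, \tag{3}$$

and $\|f_j\|\le c^{1/4}\|w\|$.

The spectrum $\phi_\mu$ is a mixture of flat spectra, whose endpoints have distribution $\rho(d\omega)=-\omega\,d\phi_\mu(\omega)\ge0$. We define

$$N_\mu[u]=\int u\,d\rho .$$

This is a linear functional of $\phi_\mu$ alone. When $u(\omega)=\omega^{-1}\int_0^\omega w_\mu\,dE$, it is the ordinary weighted flux $\int w_\mu\phi_\mu\,dE$. Adding the two muon-flavor neutrinos of each chain gives

$$N_\mu[u]=\sum_j\int(u+K_ju)\,dS_j, \tag{4}$$

where

$$K_ju(\omega)=\frac{\langle\bar a\,v_u(ZE')\rangle_{j,\omega}}{\langle a\rangle_{j,\omega}},\qquad v_u(x)=\frac1{x^4}\int_0^x4t^3u(t)\,dt. \tag{5}$$

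From now on $\xi$ is uniform on $[c-1,c]$ and independent of $Y$, and brackets without subscripts average over these two variables. Since $ZE'$ does not exceed the muon's initial energy, Eq. (2) implies

$$\frac{\langle\bar a\,M(ZE')\rangle_{j,\omega}}{\langle a\rangle_{j,\omega}}\le\langle M(\xi\omega)\rangle \tag{6}$$

for every non-negative, non-decreasing function $M$.

# III. DETERMINATION OF THE FLAVOR RATIO

**Theorem.** *For any finite family of transport laws and any weight $w$, each of the equations*

$$u^+=\max_j\,(f_j-K_ju^+),\qquad u^-=\min_j\,(f_j-K_ju^-) \tag{7}$$

*has exactly one solution of finite norm. The solutions have the following properties.*

*(i) Every calculation satisfies*

$$N_\mu[u^-]\le N_e\le N_\mu[u^+]. \tag{8}$$

*(ii) For every parent spectrum, some assignment of the laws attains the upper bound, and some assignment attains the lower bound.*

*(iii) For a single law, $u^+=u^-=u$, and*

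$$N_e=N_\mu[u] \tag{9}$$

*for every parent spectrum. No other weight has this property.*

*(iv) A weight that satisfies one of Eqs. (7) up to a residual of norm $\varepsilon$ differs from its solution by at most $36\,\varepsilon$ in norm. This constant is the same for all families.*

Equations (7) have the form of the optimality equations of a stochastic game [13]. The usual contraction argument does not apply, because the norm of $K_j$ can exceed one. We use the minus sign in front of $K_j$ instead. A large positive value of a solution requires a large negative value at a comparable energy, and the average over $Y$ limits how quickly $v_u$ can change sign. The following estimate makes this precise.

**Lemma.** *Let $\|d\|<\infty$, let $v=v_d$, and put $M_\pm(x)=\sup_{0<t\le x}\max(\pm v(t),0)$. Suppose that for all $\omega>0$*

$$d(\omega)\le\varepsilon\,\omega^{1/4}+\langle M_-(\xi\omega)\rangle,\qquad -d(\omega)\le\varepsilon\,\omega^{1/4}+\langle M_+(\xi\omega)\rangle. \tag{10}$$

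*Then $\|d\|\le36\,\varepsilon$.*

*Proof.* By concavity, $\langle\xi^{1/4}\rangle\le(c-\frac12)^{1/4}<1.166$. Equation (10) therefore gives

$$\|d\|\le\varepsilon+1.166\,\|v\|, \tag{11}$$

and it suffices to show that $\|v\|\le30\,\varepsilon$.

Suppose otherwise, and normalize so that $\|v\|=1$ and $\varepsilon<1/30$. The hypotheses are unchanged by $d(\omega)\to\pm\lambda^{-1/4}d(\lambda\omega)$, so we may also assume $v(1)>0.999$. By Eq. (11), $\|d\|<1.2$.

We first bound $-v$ above $x=1$. Since $1.2\times\frac{16}{17}<1.13$, Eq. (5) gives

$$x^4v(x)\ge0.999-1.13\,(x^{17/4}-1)\qquad(x\ge1).$$

Hence, for $x\ge1$,

$$-v(x)\le H(x)\equiv1.13\,x^{1/4}-2.129\,x^{-4}.$$

The function $H$ is increasing and concave on $(0,\infty)$. With $\beta=M_-(1)\in[0,1]$, it follows that

$$M_-(x)\le\max(\beta,H(x))\qquad\text{for all }x>0. \tag{12}$$

We next use the minimum of $v$ below $x=1$. The function $v$ is continuous and $v(0)=0$, so $v(y_1)=-\beta$ for some $y_1\in[0,1]$. Because $\|v\|=1$, we have $y_1\ge\beta^4$. Equations (5), (10) and (12) give

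$$
\begin{aligned}
v(1)&=-\beta y_1^4+\int_{y_1}^14y^3d(y)\,dy\\
&\le\tfrac{16}{17}\varepsilon-\beta y_1^4+\int_{y_1}^14y^3\big\langle\max(\beta,H(\xi y))\big\rangle\,dy\\
&\le\tfrac{16}{17}\varepsilon-2\beta^{17}+\big\langle\max(\beta,H(\xi Y))\big\rangle .
\end{aligned}\tag{13}
$$

In the last step we extended the integral down to zero, which adds at least $\beta y_1^4$, and used $\beta y_1^4\ge\beta^{17}$.

We now eliminate $\beta$. Put $x_0=1.45$. Then

$$\beta-2\beta^{17}\le\tfrac{16}{17}\,34^{-1/16}<0.756<H(x_0)=0.758\ldots,$$

so $\max(\beta,H(x))-2\beta^{17}\le H(\max(x,x_0))$ for every $x$. Jensen's inequality turns Eq. (13) into

$$v(1)\le\tfrac{16}{17}\varepsilon+H\big(\langle\max(\xi Y,x_0)\rangle\big).$$

At fixed $\xi$, the mean of $\max(\xi Y,x_0)$ is $x_0$ if $\xi\le x_0$, and $4\xi/5+x_0^5/(5\xi^4)$ otherwise. Therefore

$$\langle\max(\xi Y,x_0)\rangle=x_0(x_0-c+1)+\frac25(c^2-x_0^2)+\frac1{15}\Big(x_0^2-\frac{x_0^5}{c^3}\Big)=1.616\ldots<1.62 .$$

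Since $H(1.62)<0.966$ and $\frac{16}{17}\varepsilon<0.032$, we obtain $v(1)<0.998$. This contradicts $v(1)>0.999$. ∎

*Proof of the theorem.* We treat $u^+$. The case of $u^-$ follows on replacing $w$ by $-w$. For an interval $I\subset(0,\infty)$ define

$$T_Iu=\mathbf 1_I\,\max_j\,(f_j-K_ju).$$

The theorem concerns $I=(0,\infty)$.

Let $u$ and $\tilde u$ have finite norm, and put $d=u-\tilde u$. By Eq. (6),

$$T_Iu-T_I\tilde u\le\mathbf 1_I\max_j(-K_jd)\le\langle M_-(\xi\omega)\rangle,$$

and likewise $T_I\tilde u-T_Iu\le\langle M_+(\xi\omega)\rangle$. The lemma then gives

$$\|u-\tilde u\|\le36\,\big\|(u-T_Iu)-(\tilde u-T_I\tilde u)\big\|. \tag{14}$$

This proves uniqueness, and it proves (iv) once a solution is known to exist.

To construct one, let $I_n=I\cap[1/n,n]$. For $\omega\in I_n$ we have $ZE'\le cn$, so $YZE'<1/n$ with probability at least $(cn^2)^{-4}$. By Eq. (2), $T_{I_n}$ is therefore a contraction, in the ordinary supremum norm, on bounded functions supported in $I_n$. Let $u_n$ be its fixed point. Equation (14) with $\tilde u=0$ gives

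$$\|u_n\|\le C\equiv36\max_j\|f_j\|,$$

uniformly in $n$.

The functions $v_n=v_{u_n}$ vanish at zero and obey $|v_n'|=4|u_n-v_n|/x\le8Cx^{-3/4}$ almost everywhere. By the Arzelà–Ascoli theorem, a subsequence converges uniformly on bounded intervals. Along this subsequence $K_ju_n(\omega)$ converges for every $j$ and $\omega$. Hence $u_n=T_{I_n}u_n$ converges pointwise to some $u$ with $\|u\|\le C$. Dominated convergence gives $v_n\to v_u$, and so $u=T_Iu$.

Equation (7) says that $u^++K_ju^+\ge f_j$ for every $j$. Integrating against $S_j$ and using Eqs. (3) and (4) proves (i). At each $\omega$, equality holds for at least one index. Assigning all parents at $\omega$ to the first such index proves (ii).

For a single law, both of Eqs. (7) reduce to $u+Ku=f$, which gives Eq. (9). Conversely, applying Eq. (9) to parents of one energy recovers $u+Ku=f$ at that energy. This proves (iii). ∎

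For the window used in Ref. [2], the theorem reads

$$\frac{N_\mu[u^-]}{\int_{0.4}^{1}\phi_\mu\,dE}\le R_{e/\mu}\le\frac{N_\mu[u^+]}{\int_{0.4}^{1}\phi_\mu\,dE}, \tag{15}$$

with energies in GeV. Both limits depend on the calculation only through the shape of $\phi_\mu$. On the spectra produced by the extremal assignments in (ii), no bound in terms of $\phi_\mu$, linear or otherwise, can be better.

The width of the band is controlled by the differences among the laws. Let $u_0$ be the exact weight for one member of the family. Part (iv) gives

$$\|u^\pm-u_0\|\le36\max_j\big\|(f_j-f_0)-(K_j-K_0)u_0\big\| .$$

The band therefore closes as the laws approach each other, however uncertain the meson spectrum may be. The factor 36 is a worst-case constant and does not enter Eq. (8).

# IV. THRESHOLDS, THREE DIMENSIONS AND EXAMPLES

*Event weights.* Suppose that the fate of a muon depends only on its charge and on its initial energy, helicity and depth. Suppose also that the joint distribution of parent kind and depth is Lipschitz in $\ln\omega$, in total variation. Then $\omega\langle a\rangle_{j,\omega}(f_j-K_ju)$ is an average, over kind and depth, of

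$$\sum_h\int_{(c_P-1)\omega}^{c_P\omega}p_h(E/\omega)\,G_h(E)\,dE .$$

Here $p_h$ is the initial helicity probability, which is smooth, and $G_h(E)=O(E^{1/4})$ does not depend on $\omega$. The derivative of $\omega(f_j-K_ju)$ is thus $O(\omega^{1/4})$, and a finite maximum or minimum preserves this. Hence $w_\mu^\pm=d(Eu^\pm)/dE$ has finite norm, and Eq. (8) compares ordinary weighted fluxes.

*Thresholds.* The weights $u^\pm$ generally extend to low energy. Bounds that use only $E\ge E_0$ can be obtained whenever $w$ vanishes below $cE_0$. For the window 0.4–1 GeV this allows any $E_0\le0.17$ GeV, so $E_0$ can lie above the threshold for muon production.

Let $u$ be the fixed point of $T_I$ for $I=[E_0,\infty)$, constructed above. Let $\hat u$ equal $\max(u,0)$ on $[E_0,cE_0]$ and $u$ elsewhere. For $\omega\ge E_0$ we have $\hat u+K_j\hat u\ge f_j$, because $\hat u\ge u$. For $\omega<E_0$ the same inequality holds, because $f_j=0$ there and $\hat u\ge0$ below $cE_0$.

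Thus $N_e\le N_\mu[\hat u]$ for every calculation. Replacing $w$ by $-w$ gives a lower bound. For a single law the two bounds differ by $\int_{[E_0,cE_0]}|u|\,d\rho$.

*Three dimensions.* Take pions and $\chi=1$, and suppose that each muon decays with its initial momentum and spin. Then Eq. (9) needs neither the collinear nor the scaling approximation.

The pion has no spin, so in its rest frame the inclusive neutrino distributions are isotropic. Call their energy spectra $n_e$ and $n_\mu$, the latter including the direct line. A neutrino emitted along $\mathbf n$ in the laboratory has $E=\delta E^*$, where $\delta=m_\pi/(E_\pi-\mathbf p_\pi\cdot\mathbf n)$ and $d\Omega^*=\delta^2d\Omega$. The difference of the two weighted yields per unit solid angle is $\delta^2\Delta(\delta)/4\pi$, where

$$\Delta(\delta)=\int\big[w_\mu(\delta E^*)\,n_\mu(E^*)-w(\delta E^*)\,n_e(E^*)\big]\,dE^* .$$

The scaling spectra correspond to $\delta$ uniform on $[0,2E_\pi/m_\pi]$. Equation (9) therefore says that $\int_0^L\Delta\,d\delta=0$ for every $L$, so $\Delta=0$ almost everywhere. The same weights thus give equal yields in almost every direction, for any distribution of nonzero pion momenta. Corrections to this relation from finite masses and decay angles arise only in combination with muon transport.

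*The dependence on transport cannot be removed.* Again take pions and $\chi=1$. Suppose that Eq. (9) holds with the same weights for two laws in which every muon keeps its helicity and a fixed fraction of its energy, $z_1$ or $z_2$, with $0<z_1<z_2\le1$. Then

$$u(\omega)=G(z_1\omega)=G(z_2\omega),$$

where $G=f-Ku$ is evaluated for the loss-free law. Hence $u(\omega)=u(\omega z_1/z_2)$. Iterating and using $\|u\|<\infty$ gives $u=0$. So for a general family, a band such as Eq. (8) cannot be replaced by an identity.

*Explicit weights.* In the same setting, let each muon keep a random fraction $z$ of its energy, independent of its energy and helicity. Let $A_e$ and $A_\mu$ be the resulting inclusive distributions of $x=E_\nu/E_\pi$. For any bounded $\psi\ge0$ that vanishes below $E_0$, put

$$w(E)=\int\psi(xE)\,A_\mu(dx),\qquad w_\mu(E)=\int\psi(xE)\,A_e(dx).$$

Both weights are non-negative and vanish below $E_0$. Each pion contributes $\iint\psi(xx'E_\pi)A_e(dx)A_\mu(dx')$ to both sides of Eq. (9). In this case the relation is exact even with a threshold.

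*An explicit bound.* The argument for (i) also applies to $w=E$ and $w_\mu=RE$, provided the energy flux is finite. Take pions and $\chi=1$, and allow any energy loss that conserves helicity. By Eq. (1), a muon contributes $(0.4-0.3R)E'$ to $N_e-N_\mu$ if $h=+$, and $(0.2-0.4R)E'$ if $h=-$. For $\frac12\le R\le\frac43$, the extremal law therefore leaves the first kind unslowed and stops the second.

Muons with $h=+$ are produced with density $(x-r)/[(1-r)^2x]$ in $x=E_\mu/E_\pi\in[r,1]$ [1], so on average they carry an energy $E_\pi/2$ per pion. The direct neutrino contributes $-R(1-r)E_\pi/2$. The sum vanishes for $R=4/(13-10r)$, which gives the sharp bound

$$\frac{\int E\,\phi_e\,dE}{\int E\,\phi_\mu\,dE}\le\frac{4}{13-10r}\simeq0.550$$

for every pion spectrum, every distribution of production depths and every atmosphere.

# V. SUMMARY

The approximate agreement of flavor ratios found in Refs. [2–4] has an exact counterpart. For any given transport law, the electron-neutrino flux in any window is a fixed linear functional of the muon-neutrino spectrum. The ratio $N_e/N_\mu[u]$ equals one for every meson spectrum. In particular, the disputed yield of soft pions, which dominated the differences in Ref. [2], cancels completely at fixed transport law.

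Uncertainties in production depth, air density, depolarization, charge ratio and two-body kaon fraction are described by a family of laws. Their combined effect is bounded by Eq. (8), and both limits are attained.

The general theorem assumes collinear propagation and scaling decay spectra. We have removed these assumptions only for pions whose muons keep their momentum and spin. Three-body kaon decays, decays of stopped muons and radiative corrections are omitted.

We have not solved Eqs. (7) for a realistic atmosphere, so we quote no new total error on $R_{e/\mu}$. The result also leaves the absolute normalization undetermined. Evaluating the band requires muon propagation and a range of depth profiles and parent compositions, but no model of the meson energy spectrum.

# TABLES

TABLE I. Statements about the low-energy flavor ratio. The first three rows concern the ratio at equal neutrino energies. The last two concern the weighted ratio, which uses the shape of the $\nu_\mu$ spectrum, under the assumptions of Sec. II.

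| Source | What is varied | Result |
|---|---|---|
| Ref. [2] | three independent calculations | agreement within 5% |
| Ref. [3] | 26 hadronic and primary parameters | uncertainty at the 1% level |
| Ref. [4] | interaction and atmospheric models | about $\pm2\%$ |
| Eq. (9) | all meson spectra, one transport law | no variation |
| Eq. (8) | all meson spectra and all mixtures of a family of laws | attained upper and lower bounds |
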